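\documentclass[amsmath,amssymb,preprint]{revtex4}
\newcommand{\ey}{\hat{\bf y}}
\newcommand{\br}{{\bf r}}
\begin{document}

\title{Soft disks in a narrow channel: singularities at all rational widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pressure of soft disks in an infinitely long two dimensional channel is studied rigorously as a function of the width $L$, at arbitrary density. The potential has unit range and vanishes there with a power $\kappa\ge0$. For periodic boundaries, the singularities known from the second virial coefficient at $L=2/m$ are shown to persist at every fugacity and temperature, and their amplitudes are obtained exactly. A second family occurs at $L=3/m$, with longitudinal and transverse exponents $3\kappa+3$ and $3\kappa+2$. These are the first members of a dense set. For almost every fugacity and temperature, both pressure components are singular at every rational width, and hence are nowhere analytic in $L$. At every transcendental width they are infinitely differentiable, for both periodic and reflecting boundaries.
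\end{abstract}

\maketitle

\section{Introduction}

A fluid in a pore only a few molecules wide differs markedly from the bulk, with consequences for adsorption and for flow through nanotubes \cite{Gelb,Hummer}. Disks in a two dimensional channel are a standard model of such a fluid. In very narrow channels, the equation of state of particles with a hard core follows from a transfer operator \cite{Kofke,Montero} or from an expansion in the width \cite{Franosch}. Singularities in the dependence on the width have been studied mainly through two-body integrals \cite{FMP,Bowles,Urrutia}. Forster, Mukamel and Posch \cite{FMP} found one for hard disks at a width of two diameters. They also saw it in simulations at high density, and anticipated others at larger integer widths. Mukamel and Posch \cite{MP} treated soft disks. For a potential which vanishes with a power $\kappa$ at its range, they obtained singularities at $2/m$ times the range in a periodic channel, $m=1,2,\dots$. The exponents are $2\kappa+3/2$ for the longitudinal and $2\kappa+1/2$ for the transverse pressure, a step corresponding to $\kappa=0$. These are properties of the second virial coefficient. To our knowledge, the singularities of the full pressure have not been determined.

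Here we study the full pressure, with no restriction on the density, and prove three results. Lengths are measured in units of the range.
\begin{enumerate}
\item At every fugacity and temperature, the pressure in a periodic channel is singular at $L=n/m$ for $n=2$ and $n=3$. With the smallest admissible $n$, the longitudinal exponent is $n\kappa+3(n-1)/2$ and the transverse one is smaller by one. The amplitude is an explicit multiple of an $n$-point correlation function and never vanishes.
\item For almost every fugacity and temperature, both components are singular at \emph{every} rational width. There is no interval of widths on which they are analytic, or even infinitely differentiable.
\item At every fugacity and temperature, both components are infinitely differentiable at every transcendental width. This also holds for reflecting boundaries.
\end{enumerate}
The singularity at $L=n/m$ is produced by a stretched ring of $n$ disks which closes after winding $m$ times around the channel. Winding graphs are familiar from the theory of finite size effects of Pratt and Haan \cite{Pratt}. The difficulty is to show that the infinitely many other graphs, which have singularities of their own, do not alter the effect of the rings.

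Section \ref{general} sets up an expansion about a smooth reference potential which is valid at all densities. The three results are derived for periodic boundaries in Section \ref{periodic}. Reflecting boundaries are treated in Section \ref{reflecting}, and Section \ref{summary} contains a summary and the questions left open. Two auxiliary statements are proved in the Appendix.

\section{General Formulation}
\label{general}

\subsection{The model}

The disks interact through
\begin{equation}
u(r)=\begin{cases}(1-r^2)^\kappa & r<1,\\ 0 & r\ge1,\end{cases}\qquad \kappa\ge0 .
\end{equation}
The strength of the potential is absorbed in the inverse temperature $\beta>0$. This covers the positive step and the power-law potentials of Ref.~\cite{MP}. The channel has length $\ell$ and width $L$. It is periodic along $x$ and, until Section \ref{reflecting}, along $y$. The pair energy $U$ is the sum of $u$ over periodic images. As in Ref.~\cite{MP}, a disk does not interact with its own images.

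Let $\Xi_\ell$ be the grand partition sum at fugacity $z$, and let $\psi_\ell=\ell^{-1}\ln\Xi_\ell$. The pressure components are
\begin{equation}
\beta P_{xx}=\frac{\psi}{L},\qquad \beta P_{yy}=\frac{\partial\psi}{\partial L},\qquad \psi=\lim_{\ell\to\infty}\psi_\ell .
\end{equation}
Widths are compared at fixed $z$ and $\beta$, as for a pore in contact with a reservoir. A function of $L$ is called \emph{singular} at $L_0$ if it has no asymptotic power series in $L-L_0$. It is called \emph{smooth} at $L_0$ if, for every $p$, it is $C^p$ in some neighborhood of $L_0$, which may depend on $p$.

The correlation functions are
\begin{equation}
\rho_q(\br_1,\dots,\br_q)=z^q e^{-\beta\sum_{i<j}U(\br_i-\br_j)}\,Y,\qquad
Y=\Big\langle e^{-\beta\sum_i\sum_{\bf s}U(\br_i-{\bf s})}\Big\rangle,
\label{rho}
\end{equation}
where ${\bf s}$ runs over the disks of the gas. Since $u\ge0$, one has $\rho_q\le z^q$, and the particle number satisfies $\langle N^k\rangle=O(\ell^k)$. Jensen's inequality gives $Y\ge e^{-q\beta\pi\rho_1}>0$. In particular $\rho_1$ is unbounded as $z\to\infty$, so that all densities are covered.

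\subsection{Long channels}

Cut the channel into slices of unit length. Whatever the configuration elsewhere, a slice is empty with probability at least $e^{-zL}$, and an empty slice screens its two sides from each other.

We use this in the disagreement argument of van den Berg \cite{Berg}. Sample two channels of lengths $\ell'\ge\ell$ independently, and align them at a fixed window containing the interaction ranges of the $\br_i$. Consider $k=\lfloor\ell/3\rfloor$ slices on each side of the window. Except with probability $2(1-e^{-2zL})^k$, each side contains a slice which is empty in both samples. Exchanging the disks between the nearest such slices preserves the joint measure, and exchanges the two values of the quantity averaged in (\ref{rho}). Thus $Y$ converges exponentially as $\ell\to\infty$. Integrating $\partial_z\psi_\ell=L\,Y(\br_1)$ from $z=0$ gives
\begin{equation}
\psi_\ell=\psi+O(e^{-c\ell}),\qquad c>0,
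\label{conv}
\end{equation}
uniformly for bounded $z$ and for $L$ in compact subsets of $(0,\infty)$.

A second consequence is proved in the Appendix. Given $z_1$ and $L_0$, the function $\psi$ extends holomorphically in $z$ to a complex neighborhood of $[0,z_1]$. The extension is bounded and continuous for $L$ near $L_0$.

\subsection{Expansion about a smooth potential}

Write $\sigma=1-r^2$. Let $\eta$ be a smooth nondecreasing function which is $0$ below $1/2$ and $1$ above $1$. For small $h$ define
\begin{equation}
u_h=u\,\eta(\sigma/h),\qquad d_h=e^{-\beta(u-u_h)}-1 .
\end{equation}
The potential $u_h$ is smooth, and its derivatives of order $p$ are $O(h^{-p})$. The function $d_h$ vanishes outside the \emph{shell} $0<\sigma<h$, and satisfies $-1<d_h\le0$ and $|d_h|\le\beta h^\kappa$. Expansions in such thin-shell functions go back to Ref.~\cite{AWC}, and were applied to confined fluids in Ref.~\cite{Franosch}. We shall use all scales $h$ together.

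We choose $\ell=\ln^2h$, so that the error in (\ref{conv}) is smaller than any power of $h$. The notation $A\lesssim B$ means $|A|\le C\ell^CB$, with $C$ independent of $h$ and $L$. A subscript $h$ refers to the gas with potential $u_h$.

A \emph{bond} $b$ is a pair of disks together with a choice of image, and $\br_b$ is the corresponding vector. Then $\Xi/\Xi_h=\langle\prod_b[1+d_h(\br_b)]\rangle_h$. We expand the product and group the sets of bonds by their graphs $G$, which have $|G|$ edges and no isolated vertex. Since $-1<d_h\le0$, the Bonferroni inequalities give, for any $K$,
\begin{equation}
\frac{\Xi}{\Xi_h}=1+\sum_{1\le|G|\le K}I_G+R_K,\qquad |R_K|\le\sum_{|G|=K+1}|I_G| .
\label{expansion}
\end{equation}
To write $I_G$, choose a root and a spanning tree in each component of $G$, and unroll the component into the plane along the tree. Let $\xi$ denote the positions relative to the roots. For $\ell>K+1$ no cycle winds along $x$, and
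\begin{equation}
I_G=\frac1{s_G}\int d(\mbox{roots})\int d\xi\;\rho_{q,h}\prod_{b\in G}d_h(\br_b),\qquad
\br_b=\xi_i-\xi_j+m_bL\ey .
\label{IG}
\end{equation}
Here $q$ is the number of vertices and $s_G$ is a symmetry number. The integers $m_b$ are part of the description of $G$, and vanish on the trees. Only finitely many graphs with a given number of edges contribute.

Let $V_G$ be the volume of the set of $\xi$ for which all bonds lie in the shell. Then
\begin{equation}
I_G\lesssim h^{\kappa|G|}V_G .
\label{size}
\end{equation}
We need three elementary facts.
\begin{enumerate}
\item[(V1)] If a spanning forest of $G$ has $k$ edges, then $V_G=O(h^k)$, because the shell has area $\pi h$.
\item[(V2)] For $h<L^2$ no pair of disks carries three bonds in the shell. Indeed, $\sigma$ is a quadratic function of the image index with leading coefficient $-L^2$.
\item[(V3)] Two shells whose centers are a distance $s\ge\sqrt h$ apart overlap in an area $O(h^{3/2})$. If $s$ stays away from $0$ and $2$, the area is $O(h^2)$.
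\end{enumerate}
To see (V3), place the centers at $(0,\pm s/2)$. In the overlap, $|y|<h/2s$ and $0<1-s^2/4-x^2-y^2<h$. At given $y$ the allowed $x$ have measure $O(\sqrt h)$. They have measure $O(h)$ if $s\ge\sqrt h$ stays away from $2$.

\subsection{Regular terms}
\label{regular}

A family $T_h(L)$ is called \emph{regular} near $L_0$ if $\partial_L^pT_h\lesssim h^{-p}$ for all $p\ge0$, on an interval around $L_0$ which does not depend on $h$. Put $\epsilon=L_0-L$. Suppose that a fixed function can be written as $g=T_h+E_h$ for all small $h$, with $T_h$ regular. The Appendix proves the following criteria.
\begin{enumerate}
\item[(a)] If $E_h\lesssim h^M$, then $g$ is $C^p$ near $L_0$ for every integer $p<M$.
\item[(b)] If $E_h\lesssim h^\alpha(h+|\epsilon|)^{1/2}$ with $\alpha>1$, there is a polynomial $Q$ such that, for every $\delta>0$,
\[
g-Q=O(|\epsilon|^{\alpha+1/2-\delta}),\qquad g'-Q'=O(|\epsilon|^{\alpha-1/2-\delta}).
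\]
\end{enumerate}

The reference gas yields regular families. Write the height of each integrated disk as $L\theta$, with $0\le\theta<1$. A derivative of order $p$ of the integrand of $\Xi_h$ or of $\Xi_h\rho_{q,h}$, with respect to $L$ and the $\br_i$, is at most $C(N+q+1)^{2p}h^{-p}$ times the weight of the $N$ integrated disks. The moment bound on $N$ then shows that $\ell^{-1}\ln\Xi_h$ is regular, and that the derivatives of order $p$ of $\rho_{q,h}$ are $\lesssim h^{-p}$.

Next consider $I_G$, and put $\sigma_b=1-|\br_b|^2$. Suppose that a partition of unity cuts the $\xi$ integral into pieces with coordinates $(v,L)$ in which
\begin{equation}
\sigma_b=(\mbox{monomial in }v)\times(\mbox{smooth nonvanishing function})
\label{monomial}
\end{equation}
for every $b$. At fixed $v$ the sign of $\sigma_b$ is then independent of $L$, and $\partial_L\sigma_b$ is $\sigma_b$ times a smooth function. Moreover, $(\sigma\partial_\sigma)^pd_h$ is bounded on $0<\sigma\le1$, uniformly in $h$. We may therefore differentiate (\ref{IG}) under the integral at fixed $v$, and $I_G$ is regular.

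We apply this to graphs with at most one cycle. If there is no cycle, or if the cycle has winding number zero, the $\br_b$ do not involve $L$ and $I_G$ is regular. Otherwise, let the cycle have $k$ edges and winding number $m'\ne0$. The bond vectors are free, except that those of the cycle add up to $m'L\ey$. Consider a linear relation $\sum\omega_b\,d\sigma_b=0$, at fixed $L$, among the $\sigma_b$ which vanish at a given point, and put $\omega_b=0$ for the other bonds. The relation forces $\omega_b=0$ off the cycle, and $\omega_b\br_b$ to be the same vector all along the cycle. A nontrivial relation thus requires $k$ collinear unit vectors, so that
\begin{equation}
|m'|L_0\in\{k,\,k-2,\,k-4,\dots\}.
\label{critical}
\end{equation}
If (\ref{critical}) fails, the vanishing $\sigma_b$ can be used as coordinates, and $I_G$ is regular near $L_0$. The same coordinates show that the $k$-fold planar convolution $u^{*k}(t\ey)$ is $C^\infty$ at every $t>0$ outside $\{k,k-2,\dots\}$.

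As a first application take $K=1$. By (V1) and (V3), $R_1\lesssim h^{3/2}$ near any width. Taking the logarithm of (\ref{expansion}) and using (a), we find that $\psi$ is $C^1$. Thus $P_{yy}$ exists and is continuous.

\section{Narrow channels with periodic boundary conditions}
\label{periodic}

For a rational width $L_0$, let $n$ be the smallest integer $n\ge2$ for which $m=n/L_0$ is an integer. Among cycles with $k\le n$ edges and $m'\neq0$, condition (\ref{critical}) holds only for $k=n$ and $m'=\pm m$. Indeed, $|m'|L_0=j$ with $2\le j\le n$ forces $j=n$. The case $j=1$ forces $n=k=2$, and $1\notin\{2,0\}$. We call this distinguished cycle \emph{the ring}.

\subsection{The ring integral}

Let $F(r)$ vanish for $r\ge1$, and consider $F^{*n}(t\ey)$ for small $\tau=n-t$. It vanishes for $\tau<0$. For $\tau>0$, each of the $n$ bond vectors $\br_b=(x_b,y_b)$ satisfies $1-y_b\le\tau$, and hence
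\begin{equation}
\br_b=\ey+O(\sqrt\tau).
\label{straight}
\end{equation}
Use $x_b$ and $w_b=1-|\br_b|$ as variables. At fixed $w$, on the hyperplane $\sum x_b=0$, the function $\sum y_b$ has a nondegenerate maximum $n-\sum w_b$ at $x=0$. Apply the Morse lemma with parameters and integrate over $x$. Since spherical averages of a smooth function are smooth in the squared radius,
\begin{equation}
F^{*n}(t\ey)=\int_{w_b\ge0}\prod_bF(1-w_b)\,\Big(\tau-\sum_bw_b\Big)_+^{(n-3)/2}H(w,\tau)\,d^nw ,
\label{ring}
\end{equation}
with $H$ smooth. At $w=0$ the quadratic part of $\sum y_b$ is $-\frac12\sum x_b^2$, and the form $\sum x_b^2$ has determinant $n$ in the variables $x_1,\dots,x_{n-1}$. Therefore
\[
H(0,0)=\frac{(2\pi)^{(n-1)/2}}{\sqrt n\,\Gamma(\frac{n-1}2)}.
\]

Take for $F$ the Mayer function $f=e^{-\beta u}-1$. Near $r=1$ it behaves as $f_0(2w)^\kappa$, where $f_0=e^{-\beta}-1$ for $\kappa=0$ and $f_0=-\beta$ for $\kappa>0$. Rescaling $w\to\tau w$ in (\ref{ring}) gives a power of $\tau$ times a smooth function of $\tau$ and $\tau^\kappa$. The leading coefficient is a Dirichlet integral, and we obtain
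\begin{gather}
f^{*n}(t\ey)=C_nf_0^n\,\tau_+^{\alpha_n}\,[1+o(1)],
\label{ringasym}\\
\alpha_n=n\kappa+\frac32(n-1),\qquad
C_n=\frac{[2^\kappa\Gamma(\kappa+1)]^n(2\pi)^{(n-1)/2}}{\sqrt n\;\Gamma(\alpha_n+1)} .
\nonumber
\end{gather}
Relation (\ref{ringasym}) may be differentiated with respect to $\tau$. It holds for $u^{*n}$ with $f_0=1$.

\subsection{Rings of two and three disks}

Let $L_0=n/m$ with $n=2$ or $3$, write $\alpha=\alpha_n$, and take $K=n$ in (\ref{expansion}). By (V2), a graph with at most three edges has at most one cycle. Hence all retained terms are regular, except for the ring.

We first show that
\begin{equation}
R_n\lesssim h^{\alpha+1/2}.
\label{Rn}
\end{equation}
For $n=2$, a graph with three edges has a forest with at least two. Thus (\ref{size}) gives $I_G\lesssim h^{3\kappa+2}$, which suffices.

For $n=3$ it is enough to show that $V_G=O(h^{7/2})$ for all graphs with four edges. Now no multiple of $L_0$ equals $1$ or $2$. By (V3), a double edge has volume $O(h^2)$, and the horizontal separation of its two disks stays away from zero. The possible graphs are as follows.
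\begin{itemize}
\item Forests, and graphs whose only cycles are double edges, have $V_G=O(h^4)$.
\item A double edge may have its ends joined by a path of two edges. The middle disk of the path lies in two shells with well separated centers, so $V_G=O(h^2\cdot h^{3/2})$.
\item A triangle may be accompanied by one tree edge. Once its first bond $\br_1$ is chosen, the third disk lies in two shells whose centers are $|m'L\ey-\br_1|$ apart. This distance stays away from zero because $|m'|L_0\ne1$. Thus $V_G=O(h\cdot h^{3/2}\cdot h)$.
\item For a cycle of four edges, put $s=|m'L\ey-\br_1-\br_2|$. The region $s\ge\sqrt h$ contributes $O(h^2\cdot h^{3/2})$. If $s<\sqrt h$, then $\br_2$ lies in a piece of shell of area $O(h^{3/2})$, and the contribution is $O(h\cdot h^{3/2}\cdot h)$.
\end{itemize}
This proves (\ref{Rn}).

We turn to the ring. Put $f_h=e^{-\beta u_h}-1$ and $\tilde d_h=e^{-\beta u_h}d_h=f-f_h$. Let $\tilde\rho_h$ be $\rho_{n,h}$ with the Boltzmann factors of the $n$ ring bonds removed. A ring is described by $n$ ordered lists of disks with winding number $+m$, so
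\begin{equation}
I_{\rm ring}=\frac{\ell L}{n}\int\tilde\rho_h\;\delta\Big(\sum_b\br_b-mL\ey\Big)\prod_b\tilde d_h(\br_b)\,d^2r_b .
\end{equation}
We replace $\tilde\rho_h$ by the correlation function of the actual gas at the straight ring,
\begin{equation}
\rho_n^*=\rho_n(\ey,2\ey,\dots,n\ey)\Big|_{L=L_0,\ \ell=\infty}\;>0 .
\end{equation}
Since $u(1)=0$, the ring bonds do not contribute to $\rho_n^*$.

The error of this replacement is estimated in three steps. First, the other bonds among the $n$ disks have lengths $|i-j+m'L_0|\neq1$ at the straight ring. Their Boltzmann factors are therefore smooth nearby and independent of $h$. Second, $u_h$ decreases monotonically from $1$ to $0$, so $\int|\nabla u_h|\,d^2r\le2\pi$. Together with $\rho_{q,h}\le z^q$, this shows that the first derivatives of $Y_h$ with respect to $L$ and the $\br_i$ are $\lesssim1$. Third, along the linear interpolation from $u_h$ to $u$, the same bounds show that $Y$ changes by $\lesssim\int(u-u_h)\,d^2r\le\pi h$. With (\ref{straight}) and the exponential convergence in $\ell$, we find
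\begin{equation}
\tilde\rho_h-\rho_n^*\lesssim|\epsilon|^{1/2}+h
\end{equation}
on the support of the integral.

In (\ref{ring}) with $F=|\tilde d_h|$, all $w_b$ are less than $h$. For $n=2$ and $3$ this gives $|\tilde d_h|^{*n}(mL\ey)=O(h^\alpha)$, uniformly near $L_0$. Hence $I_{\rm ring}\lesssim h^\alpha$, and
\begin{equation}
\frac{I_{\rm ring}}{\ell}-\frac{L_0\rho_n^*}{n}\,\tilde d_h^{\,*n}(mL\ey)\lesssim h^\alpha(h+|\epsilon|)^{1/2}.
\label{Iring}
\end{equation}

Let $T$ be the sum of the regular terms in (\ref{expansion}). Since $T\lesssim h$, the family $\ln(1+T)$ is regular, and
\[
\ln(\Xi/\Xi_h)-\ln(1+T)-I_{\rm ring}\lesssim h^{\alpha+1/2}.
\]
The family $(f^{*n}-\tilde d_h^{\,*n})(mL\ey)$ is also regular, because each of its terms is a convolution with at least one factor $f_h$. Consequently the function
\[
\psi(L)-\frac{L_0\rho_n^*}{n}\,f^{*n}(mL\ey),
\]
which does not depend on $h$, satisfies the hypothesis of (b). Inserting (\ref{ringasym}) gives the first result.

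\medskip
\noindent{\bf Result 1.} {\it Let $L_0=2/m$, with $n=2$, or let $L_0=3/m$, with $n=3$ and $m$ not divisible by $3$. For all $z>0$, $\beta>0$ and $\kappa\ge0$ there is a polynomial $Q$ such that, as $\epsilon=L_0-L\to0$,
\begin{align}
\beta LP_{xx}&=Q(L)+A_n\,\epsilon_+^{\alpha_n}+o(|\epsilon|^{\alpha_n}),\\
\beta P_{yy}&=Q'(L)-\alpha_nA_n\,\epsilon_+^{\alpha_n-1}+o(|\epsilon|^{\alpha_n-1}),
\end{align}
where $A_n=C_nf_0^n\,m^{\alpha_n-1}\rho_n^*\neq0$.}
\medskip

These terms are one-sided, so they are singular even if $\alpha_n$ is an integer. For the step potential, the singular parts of $\beta P_{yy}$ in the two families are
\begin{equation}
-2(1-e^{-\beta})^2\rho_2^*\,(2-mL)_+^{1/2}
\qquad\mbox{and}\qquad
\frac{\pi}{\sqrt3}(1-e^{-\beta})^3\rho_3^*\,(3-mL)_+^{2}.
\end{equation}
In the dilute limit $\rho_2^*\simeq z^2$ for $m=1$, and $\rho_2^*\simeq z^2e^{-\beta}$ for $m=2$. The first expression then reproduces the square-root terms found in Ref.~\cite{MP} at $L=2$ and $L=1$. The second has no counterpart in the second virial coefficient.

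\subsection{Rational widths}

For large $n$ we cannot list all competing graphs. Instead we isolate the ring in one Taylor coefficient, and use analyticity in $\beta$ and $z$ to show that its singularity survives summation.

For small $z$, $\psi$ is the sum of the convergent Mayer series $\sum_qb_q(\beta,L)z^q$ \cite{Ruelle}. Each $b_q$ is entire in $\beta$, and is continuous in $(\beta,L)$. Let $c_n(L)$ be the coefficient of $\beta^n$ in $b_n$. It is a sum over connected multigraphs with $n$ vertices and $n$ edges, each edge carrying $-U$. Such a graph has exactly one cycle, and every edge off the cycle integrates to $\bar u=\int u\,d^2r$. Thus
\begin{equation}
c_n(L)=(-1)^nL\sum_{k=2}^na_{nk}\,\bar u^{\,n-k}\sum_{m'\in\mathbb Z}u^{*k}(m'L\ey),
\end{equation}
with combinatorial constants $a_{nk}$, where $a_{nn}=1/(2n)$. By the remark opening this section, all terms but the ring are $C^\infty$ near $L_0=n/m$. Therefore
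\begin{equation}
c_n(L)=(C^\infty\mbox{ function})+(-1)^nC_nm^{\alpha_n-1}\epsilon_+^{\alpha_n}\,[1+o(1)].
\label{cn}
\end{equation}

Choose a Schwartz function $\varphi$ whose Fourier transform vanishes near the origin and for which $\int_0^\infty s^{\alpha_n}\varphi(s)\,ds\ne0$. This is possible because $s_+^{\alpha_n}$ is not a polynomial. Let $\chi$ be a smooth cutoff equal to $1$ near $L_0$, and define
\begin{equation}
\Lambda_jg=2^j\int\chi(L)\,g(L)\,\varphi\big(2^j(L_0-L)\big)\,dL .
\end{equation}
Then $|\Lambda_jg|\le C\sup|\chi g|$. All moments of $\varphi$ vanish. If a bounded $g$ has an asymptotic power series at $L_0$, it follows that $\Lambda_jg$ decays faster than any power of $2^{-j}$. We say that $g$ is \emph{detected} if
\begin{equation}
\limsup_{j\to\infty}\,j^{-1}\ln|\Lambda_jg|>-\infty .
\end{equation}
This property does not depend on $\chi$, and a detected function is singular at $L_0$. By (\ref{cn}), $2^{j\alpha_n}\Lambda_jc_n$ has a nonzero limit, so $c_n$ is detected.

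We use the following facts from potential theory \cite{Ransford,Landkof}. Let $v_j$ be subharmonic functions on a domain $\Omega\subset\mathbb C$, uniformly bounded above. By Hartogs' lemma and the Brelot--Cartan theorem, there are two possibilities. Either $v_j\to-\infty$ locally uniformly, or $\limsup v_j$ agrees, outside a polar set, with a subharmonic function which is not identically $-\infty$. In the second case the set where $\limsup v_j=-\infty$ is polar, and has Hausdorff dimension zero.

Now let $g(\zeta,L)$ be bounded and continuous, and holomorphic in $\zeta$ on a domain $\Omega$ containing $0$. Apply the alternative to $v_j(\zeta)=j^{-1}\ln|\Lambda_jg(\zeta,\cdot)|$. In the first case, Cauchy's formula shows that no Taylor coefficient of $g$ at $\zeta=0$ is detected. Hence, \emph{if one Taylor coefficient is detected, then $g(\zeta,\cdot)$ is detected for all $\zeta\in\Omega$ outside a set of dimension zero.}

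We use this twice. First take $g=b_n$ and $\zeta=\beta$, on arbitrarily large disks. Since $c_n$ is detected, so is $b_n(\beta,\cdot)$ for all $\beta$ outside a set of dimension zero. For each such $\beta>0$ take $g=\psi$ and $\zeta=z$, on a complex neighborhood of $[0,z_1]$ with $z_1$ arbitrarily large. Then $\psi(z,\cdot)$ is detected for all $z>0$ outside a set of dimension zero.

The union of the exceptional sets over all rational $L_0$ still has dimension zero. Finally, an asymptotic series for $P_{yy}$ could be integrated to give one for $\psi$. We have thus proved the second result.

\medskip
\noindent{\bf Result 2.} {\it Let $\kappa\ge0$. There is a set $B$ of Hausdorff dimension zero, and for each $\beta>0$ outside $B$ a set $Z_\beta$ of Hausdorff dimension zero, with the following property. For every $z>0$ outside $Z_\beta$, both $P_{xx}$ and $P_{yy}$ are singular at every rational width. In particular, neither is $C^\infty$ on any interval of widths.}

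\subsection{Transcendental widths}
\label{transc}

Let $L_0$ be transcendental. We show that every $I_G$ is regular near $L_0$. The coordinates (\ref{monomial}) are provided by resolution of singularities, as in Atiyah's treatment of powers of a polynomial \cite{Atiyah}.

The product $\Pi=\prod_b\sigma_b$ is a nonzero polynomial in $(\xi,L)$ with integer coefficients. By Hironaka's theorem \cite{Hironaka}, there are a smooth variety $X$ and a proper map $\Phi$ from $X$ to the $(\xi,L)$ space, both defined over $\mathbb Q$, with two properties. The map $\Phi$ is an isomorphism over $\Pi\ne0$, and the zero set of $\Pi\circ\Phi$ is a union of smooth hypersurfaces with normal crossings.

Restrict the function $L\circ\Phi$ to $X$, to each of these hypersurfaces, and to each of their intersections. By generic smoothness \cite{Hartshorne}, each restriction has finitely many critical values. These finite sets are defined over $\mathbb Q$, so they consist of algebraic numbers and do not contain $L_0$.

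At every real point of $X$ above $L_0$, the function $L$ and the local equations of the hypersurfaces through that point therefore have independent differentials. They can be completed to real analytic coordinates $(v,L)$. Each $\sigma_b\circ\Phi$ vanishes only on these hypersurfaces, and so has the form (\ref{monomial}). Since $\Phi$ is proper and $\xi$ is bounded on the support of (\ref{IG}), finitely many such charts suffice for $L$ near $L_0$.

At fixed $L$, the map $\Phi$ is a diffeomorphism outside a null set. Its Jacobian can vanish only on the hyperplanes $v_i=0$, so the modulus of the Jacobian is, on each orthant, the restriction of a smooth function. The argument of Section \ref{regular} applies on each orthant, and $I_G$ is regular.

Given $p\ge1$, take $K=4p^2$. A graph whose spanning forest has at most $p$ edges has at most $2p$ vertices, and by (V2) fewer than $4p^2$ edges. By (V1), it follows that $R_K\lesssim h^{p+1}$. The finitely many retained terms of (\ref{expansion}) are regular on a common interval around $L_0$, and their sum is $\lesssim h$. Taking the logarithm and applying (a), we conclude that $\psi$ is $C^p$ on this interval.

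\medskip
\noindent{\bf Result 3.} {\it For all $z>0$, $\beta>0$ and $\kappa\ge0$, both $P_{xx}$ and $P_{yy}$ are smooth at every transcendental width.}
\medskip

There is no conflict with Result 2, because the interval on which $\psi$ is $C^p$ may shrink to a point as $p\to\infty$.

\section{Channels with reflecting boundary conditions}
\label{reflecting}

Let the disk centers now be confined to $0\le y\le L$, with no images in the $y$ direction. The screening argument is unchanged, and holds uniformly in the heights of the $\br_i$. Since $\partial_z\psi_\ell=\int_0^LY(\br_1)\,dy_1$, we again obtain (\ref{conv}). The substitution $y=L\theta$ for the integrated disks gives the same derivative bounds for the reference gas. The expansion (\ref{expansion}) and the estimates (\ref{size}) and (V1) also remain valid, and there are no multiple edges.

In (\ref{IG}), let $\xi$ now consist of the horizontal positions relative to the roots and the heights $y_i$ of all vertices. The walls impose $y_i\ge0$ and $L-y_i\ge0$. We include these functions in the polynomial to be resolved,
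\begin{equation}
\Pi=\prod_b\sigma_b\prod_iy_i(L-y_i).
\end{equation}
Above a transcendental $L_0$, each factor has the form (\ref{monomial}). The wall constraints then select a union of orthants in $v$ which does not depend on $L$. Every $I_G$ is again regular, and the argument of Section \ref{transc} is completed as before. Thus \emph{Result 3 holds for reflecting boundaries as well.}

\section{Summary}
\label{summary}

We have studied the width dependence of the full pressure of soft disks in a long channel. For periodic boundaries, the exponents obtained in Ref.~\cite{MP} from the second virial coefficient are exact at every density. The density enters the leading singular term only through the contact correlation $\rho_2^*$. Rings of three disks give a second family of singularities, whose exponents and amplitudes are also known exactly. Longer rings make the pressure singular at every rational width, for almost all state points. At transcendental widths it is smooth, for either type of boundary. Since $\psi$ is analytic in $z$ at each width, none of these singularities is a phase transition in the usual sense.

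Several questions remain open. We have not shown that the exceptional sets in Result 2 are empty. For $n\ge4$, the exponent $\alpha_n$ is established for the coefficient (\ref{cn}) but not for the full pressure, where another graph might produce a stronger singularity at the same width. Irrational algebraic widths are not decided by our results. Every positive algebraic number occurs as a distance in a rigid planar graph with unit edges \cite{Maehara}, which suggests that these widths are singular too. Finally, we do not know whether the singular widths are dense for reflecting boundaries.

\section{Appendix}

\subsection{Analyticity in the fugacity}

Let $Z_k$ be the partition sum of $k$ consecutive slices with open ends. Let $W_k$ be the part of $Z_k$ in which no slice is empty, and put $Z_0=W_0=1$. Since $u\ge0$, we have $\Xi_k\le Z_k\le\Xi_{k+1}$ for $k\geq3$. By (\ref{conv}), $Z_ke^{-k\psi}$ is then bounded above and away from zero. Also, $W_k\le(1-e^{-zL})^kZ_k$. Decomposing a configuration at its empty slices gives
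\begin{equation}
\sum_{k\ge0}Z_ks^{k+1}=\sum_{p\ge1}W(z,s)^p,\qquad W(z,s)=\sum_{k\ge0}W_ks^{k+1}.
\end{equation}
The series on the left has radius of convergence $e^{-\psi}$, while that of $W$ is strictly larger. Hence $W(z,e^{-\psi})=1$.

By (\ref{conv}), $\psi$ is continuous in $z\ge0$ and $L$. Moreover, $|W_k(z)|\le W_k(|z|)$. The series for $W$ therefore converges uniformly for $L$ near $L_0$ and for complex $(z,s)$ near any real point $(z_0,e^{-\psi(z_0,L_0)})$ with $z_0\ge0$. At this point $\partial_sW\ge1$. The implicit function theorem gives a holomorphic extension of $\psi$ to a disk around $z_0$, which is bounded and continuous in $L$. Finitely many such disks cover $[0,z_1]$.

\subsection{Proof of criteria (a) and (b)}

The argument is Bernstein's method for inverse approximation theorems \cite{DeVore}. Let $h$ run through the small powers of $1/2$, starting at $h_0$. Put $D_h=T_{h/2}-T_h=E_h-E_{h/2}$, so that $g=T_{h_0}+\sum_hD_h$. Let $a_h(L)$ be $h^M$ in case (a), and $h^\alpha(h+|\epsilon|)^{1/2}$ in case (b).

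On an interval of length $h$ containing $L$, we have $D_h\lesssim a_h(L)$ and $h^kD_h^{(k)}\lesssim1$ for every $k$. The Landau--Kolmogorov interpolation inequality gives $h^pD_h^{(p)}\lesssim a_h^{1-p/k}$ for $p<k$. Since $k$ is arbitrary and $a_h$ is bounded below by a power of $h$,
\begin{equation}
|D_h^{(p)}(L)|\le C\,h^{-p-\delta}a_h(L)
\end{equation}
for every $p$ and every $\delta>0$. In case (a) these bounds are summable for $p<M$, which proves the claim.

In case (b), let $p_0$ be the largest integer strictly below $\alpha+1/2$, and take $\delta$ small. Let $Q_h$ be the Taylor polynomial of $D_h$ of degree $p_0$ at $L_0$. Its coefficients are $O(h^{\alpha+1/2-\delta-p})$, and so are summable over $h$. Define $Q$ as $\sum_hQ_h$ plus the Taylor polynomial of $T_{h_0}$ of the same degree.

For $h\ge|\epsilon|$, Taylor's formula gives
\[
D_h-Q_h=O\big(|\epsilon|^{p_0+1}h^{\alpha-1/2-\delta-p_0}\big),
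\]
where the power of $h$ is negative. For $h<|\epsilon|$ we use
\[
D_h=O\big(h^{\alpha-\delta}|\epsilon|^{1/2}\big),\qquad
Q_h=O\Big(\sum_{p\le p_0}|\epsilon|^ph^{\alpha+1/2-\delta-p}\Big),
\]
where the powers of $h$ are positive. Both sums over $h$ are dominated by $h\approx|\epsilon|$, and are $O(|\epsilon|^{\alpha+1/2-\delta})$. The same estimates hold for the derivatives, with $\alpha-1>0$ in place of $\alpha$. This proves (b).

\end{document}
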